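\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{KK}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Finitely summable Fredholm modules in higher rank:\\
a proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of Puschnigg's classification of the finitely
summable Fredholm modules over higher rank groups and their lattices.

A Fredholm module is finitely summable if the operators that its definition
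requires to be compact lie in a Schatten ideal $\ell^p(\cH)$, at least over a
dense subalgebra. Connes showed that its index pairing is then computed by an
explicit cyclic cocycle \cite{Co}. One would therefore like to know which
$K$-homology classes have such representatives. For the $C^*$-algebras of
hyperbolic groups, including those with property (T), there are interesting
examples \cite{EN,CP}. In higher rank there are only the obvious ones.

\begin{theorem}[Puschnigg \cite{Pu}]\label{main}
Let $G$ be a finite product of connected simple Lie groups, each of real rank
at least two, and let $\Gamma\subset G$ be a lattice.
\begin{itemize}
\item[i)] Up to homotopy, the only finitely summable Fredholm representations
of $G$ are the multiples of the trivial representation.
\item[ii)] Up to homotopy, the only Fredholm modules over $C^*_{max}(\Gamma)$
that are finitely summable over $\C\Gamma$ are the finite dimensional virtual
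representations of $\Gamma$.
\end{itemize}
\end{theorem}

We prove the precise form of this result, over all local fields and for each
exponent $1<p<\infty$. It is stated in section 3.

The original proof has three parts. The first concerns the geometry of Schatten
ideals: their uniform convexity, and the uniform continuity of the Mazur map,
obtained from an inequality of Ando. The second is the fixed point theorem of
Bader, Furman, Gelander and Monod \cite{BFGM}. The third is the induction of
cocycles from $\Gamma$ to $G$. If $\Gamma$ is not cocompact, one must show that
the induced cocycle is $p$-integrable. This follows \cite{Sh} from the theorem
of Lubotzky, Mozes and Raghunathan on word metrics \cite{LMR}, which relies in
turn on Margulis' arithmeticity theorem.

The fixed point theorem has since been extended to noncommutative $L^p$-spaces
\cite{Ol}, to all uniformly convex spaces (see \cite{LS}, which completes work
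of Lafforgue, Liao and Oppenheim), and, for commutative $L^p$-spaces, to higher
cohomology \cite{BBBS}. To our knowledge these extensions also need
quantitative information on the geometry of non-uniform lattices; compare
\cite{dS}.

The proof below uses no uniform convexity, no Mazur map and no integrability.
About $\Gamma$ it uses only that $G/\Gamma$ has finite volume. About $G$ it uses
the ingredients of the textbook proof of property (T). Its analytic content is
the following statement.

\begin{theorem}\label{rigid}
Let $\Lambda$ be a finite product of higher rank groups (see section 3) or a
lattice in such a product. Let $\rho$ be a unitary representation of $\Lambda$
on $\cH$ and let $1<p<\infty$. Suppose that $F$ is a bounded operator for which
$\gamma\mapsto\rho(\gamma)F\rho(\gamma)^{-1}-F$ is a continuous map
$\Lambda\to\ell^p(\cH)$. Then there is an operator $F'$ commuting with
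$\rho(\Lambda)$ such that $F-F'\in\ell^p(\cH)$.

For given $\rho$ and $p$, the map $F\mapsto F'$ can be chosen linear,
contractive for the operator norm, and compatible with adjoints and with any
$\rho$-invariant grading.
\end{theorem}

We replace integrability by two observations. First, a spectral gap inequality
survives radial truncation, so it applies to measurable functions that are not
integrable. This shows that the induced cocycle is bounded \emph{in measure}
along the powers of one diagonal element. Second, a cocycle that comes from a
Fredholm module is also bounded in operator norm. The two bounds together give
a weakly compact orbit, and hence a fixed point. The second observation is
special to Fredholm modules: we do not reprove the vanishing of all of
$H^1(\Lambda,\ell^p(\cH))$, which is established in \cite{Pu} but is not needed
for the classification.

Several ideas are borrowed. The passage from Theorem \ref{rigid} to
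$K$-homology follows \cite{Pu}. Playing the spectral gap of a subgroup against
a diagonal element, and finishing with Mautner's argument, is the strategy of
\cite{BFGM}. The spectral gap on Schatten ideals is known \cite{Mi,Ol}; we get
it by a familiar interpolation argument (compare \cite{CPR}), and we use Markov
operators as in \cite{DN}. That cocycles bounded in measure should be
coboundaries is a principle going back to Moore and Schmidt \cite{MS}. Our
contribution is the use of the two observations above, in Lemmas \ref{tight}
and \ref{compact}.

Section 2 fixes the definitions and section 3 states the results. Section 4
collects the classical facts we need, and section 5 contains the proofs.

\section{The setup}

Throughout, $1<p<\infty$, Hilbert spaces are separable, and groups are locally
compact and second countable. We write $\|\cdot\|$ for the operator norm and
$\|\cdot\|_p$ for the norm of $\ell^p(\cH)$. Given a unitary representation
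$\rho$, we put $\gamma\cdot T=\rho(\gamma)T\rho(\gamma)^{-1}$, and we call $T$
\emph{invariant} if $\gamma\cdot T=T$ for all $\gamma$.

\subsection{Smooth $K$-homology}

We use the definitions of \cite{Pu}. Let $A$ be a unital $C^*$-algebra and
$\mathcal A$ a dense unital $*$-subalgebra.

\begin{definition}
A {\bf $p$-summable Fredholm module} over $(A,\mathcal A)$ is a triple
$(\cH,\rho,F)$, with $\rho$ a representation of $A$ on $\cH$ and $F$ a bounded
operator, such that
\begin{equation}\label{defects}
\rho(x)(F^2-1),\qquad \rho(x)(F-F^*),\qquad [F,\rho(x)]
\end{equation}
lie in $\ell^p(\cH)$ for all $x\in\mathcal A$. In the even case
$\cH=\cH^+\oplus\cH^-$ is graded, $\rho$ is even and $F$ is odd. In the odd case
there is no grading. The module is {\bf degenerate} if the operators
\eqref{defects} vanish.
\end{definition}

A smooth operator homotopy is a family $(\cH,\rho,F_t)$, $0\le t\le1$, of such
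modules in which $F_t$ is smooth in operator norm and the operators
\eqref{defects} are smooth in $\ell^p(\cH)$. These homotopies, unitary
equivalence and addition of degenerate modules generate an equivalence relation,
whose classes form the groups $\KK^{(p)}_*((A,\mathcal A),\C)$. We need only two
properties of smooth operator homotopies.
\begin{itemize}
\item[(H1)] The path $t\mapsto F_t$ is norm continuous.
\item[(H2)] If $T\in\ell^p(\cH)$ (odd, in the graded case), then $F+tT$ is a
smooth operator homotopy.
\end{itemize}
By (H2), every module is equivalent to its compression to $\rho(1)\cH$, and
compression respects the equivalence relation. We may thus assume that $\rho$ is
unital.

\subsection{Representation rings of locally compact groups}

\begin{definition}
A {\bf $p$-summable Fredholm representation} of a group $\Lambda$ is a triple
$(\cH,\rho,F)$, with $\rho$ an even unitary representation on a graded Hilbert
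space and $F$ an odd bounded operator, such that $F^2-1$ and $F-F^*$ lie in
$\ell^p(\cH)$ and $\gamma\mapsto\gamma\cdot F-F$ is a continuous map
$\Lambda\to\ell^p(\cH)$.
\end{definition}

Degeneracy and smooth operator homotopy are defined in the same way, and (H1)
and (H2) remain true. The group of equivalence classes is
$\KK^{(p)}_\Lambda(\C,\C)$. For a discrete group $\Gamma$, Fredholm
representations are the same as even unital Fredholm modules, so that
\begin{equation}\label{taut}
\KK^{(p)}_\Gamma(\C,\C)=\KK^{(p)}_0((C^*_{max}(\Gamma),\C\Gamma),\C).
\end{equation}

Let $R(\Lambda)$ be the ring of virtual finite dimensional unitary
representations of $\Lambda$. Sending $[\sigma^+]-[\sigma^-]$ to the graded
representation $\sigma^+\oplus\sigma^-$ with $F=0$ defines a homomorphism
\begin{equation}\label{can}
R(\Lambda)\longrightarrow\KK^{(p)}_\Lambda(\C,\C).
\end{equation}
It is well defined because, for $\sigma^+=\sigma^-$, (H2) connects $0$ to the
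flip, which is degenerate.

\section{Results}

A {\bf higher rank group} is a group of one of the following two types.
\begin{itemize}
\item[(a)] $G=\mathbf G(k)$, where $k$ is a local field and $\mathbf G$ is a
connected almost $k$-simple algebraic group of $k$-rank at least two.
\item[(b)] A connected Lie group $G$ whose Lie algebra is simple of real rank at
least two. The center may be infinite.
\end{itemize}
In case (a), $G^+$ denotes the subgroup generated by the $k$-points of the
unipotent radicals of the parabolic $k$-subgroups. It equals $G$ if $\mathbf G$
is simply connected \cite[I.2.3.1]{Ma}. In case (b) we put $G^+=G$. For a
product, $G^+$ is defined factor by factor.

\begin{theorem}\label{thmG}
If $G$ is a finite product of higher rank groups, then \eqref{can} gives an
isomorphism
\[
R(G/G^+)=R(G)\ \overset{\simeq}{\longrightarrow}\ \KK^{(p)}_G(\C,\C).
\]
In particular, if $G=G^+$, then $\KK^{(p)}_G(\C,\C)\simeq\Z$, with the trivial
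representation as generator.
\end{theorem}

In \cite[Theorem 3.1]{Pu} the answer $\Z$ is stated without the condition
$G=G^+$, but the proof invokes a theorem on simply connected groups. The
condition cannot be omitted: $PGL_3(\mathbb Q_2)$ has a nontrivial character,
given by the valuation of the determinant modulo $3$.

\begin{theorem}\label{thmmax}
If $\Gamma$ is a lattice in a finite product of higher rank groups, then
\eqref{can} and \eqref{taut} give isomorphisms
\[
R(\Gamma)\ \simeq\ \KK^{(p)}_\Gamma(\C,\C)\ \simeq\
\KK^{(p)}_0((C^*_{max}(\Gamma),\C\Gamma),\C),
\]
and $\KK^{(p)}_1((C^*_{max}(\Gamma),\C\Gamma),\C)=0$.
\end{theorem}

\begin{theorem}\label{thmred}
For the same lattices, $\KK^{(p)}_*((C^*_{red}(\Gamma),\C\Gamma),\C)=0$.
\end{theorem}

Since $\ell^1(\cH)\subset\ell^2(\cH)$, every finitely summable module is
$p$-summable for some $p>1$. These theorems therefore imply Theorem \ref{main},
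as well as the following.

\begin{cor}
A Fredholm module over $C^*_{red}(\Gamma)$ that is finitely summable over
$\C\Gamma$ represents zero in $KK_*(C^*_{red}(\Gamma),\C)$.
\end{cor}

\section{The work of Kazhdan, Howe and Moore}

\subsection{Property (T) inside a parabolic subgroup}

The usual proof of property (T) for a higher rank group $G$ only tests almost
invariance on a proper parabolic subgroup. We record this, starting from four
classical facts. In case (b), let $k=\R$ and replace the matrix groups by their
universal covers.

\begin{itemize}
\item[(F1)] There is a $k$-morphism $\varphi$ with finite kernel from $SL_3$ or
$Sp_4$ to $\mathbf G$; in case (b), a homomorphism to $G$ with discrete kernel
\cite[I.1.6.2]{Ma}, \cite[\S1.6]{BHV}.

\item[(F2)] Consider the block triangular subgroup $L=SL_2(k)\ltimes N$, where
$N=k^2$ for $SL_3$ and $N$ is the space of symmetric $2\times2$ matrices for
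$Sp_4$. A unitary representation of $L$ with almost invariant vectors has a
nonzero $N$-fixed vector \cite[1.4.13, 1.5.2]{BHV}. The criterion used there
\cite[1.4.5]{BHV} involves only the action on the dual of $N$, so it applies to
the universal cover as well.

\item[(F3)] In a unitary representation of $G$, a vector is fixed by $G^+$ as
soon as it is fixed by a closed noncompact subgroup of $G^+$ in case (a)
\cite{HM}, or by a nontrivial $\operatorname{Ad}$-unipotent one-parameter
subgroup in case (b) \cite{Mo}.

\item[(F4)] Let $\lambda$ be a nontrivial split one-parameter subgroup, $Z$ its
centralizer in $G$, and $a=\lambda(t)$ with $|t|>1$. Let $Z\ltimes U^\pm$ be the
two opposite parabolic subgroups of $G$ defined by $\lambda$. Then
$a^{\mp n}ua^{\pm n}\to e$ as $n\to\infty$, uniformly for $u$ in compact subsets
of $U^\pm$. The groups $U^+$ and $U^-$ generate $G^+$, which is closed, normal
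and cocompact, and $G=ZG^+$. See \cite[\S6]{BT} and \cite[I.1.5, I.2.3]{Ma}.
\end{itemize}

\begin{prop}\label{structure}
Let $G$ be a finite product of higher rank groups. There are an element $a\in G$
and a closed subgroup $P\subset G$ with the following properties.
\begin{itemize}
\item[i)] For every compact $Q\subset P$, the set $\bigcup_{n\ge0}a^{-n}Qa^n$ is
relatively compact.
\item[ii)] $G^+$ is generated by elements $u$ such that $a^nua^{-n}\to e$ either
as $n\to+\infty$ or as $n\to-\infty$.
\item[iii)] A unitary representation of $G$ that has almost invariant vectors
for $P$ has a nonzero $G$-fixed vector.
\end{itemize}
\end{prop}

\begin{proof}
In each factor $G_i$, let $\lambda(t)$ be the image under $\varphi$ of
$\operatorname{diag}(t,t,t^{-2})$ or $\operatorname{diag}(t,t,t^{-1},t^{-1})$.
Define $a_i$ and $P_i=Z\ltimes U^+$ as in (F4). Then $\varphi(SL_2)\subset Z$
and $\varphi(N)\subset U^+$. Put $a=(a_i)$ and $P=\prod P_i$. Assertions i) and
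ii) follow from (F4).

Let $\pi$ be a representation as in iii). The space of $G_1^+$-fixed vectors is
$G$-stable. By (F3) and (F2), its orthogonal complement has no almost invariant
vectors for $P_1$. So the space of $G_1^+$-fixed vectors itself has almost
invariant vectors for $P$. Repeating this for the other factors, we may assume
that $G^+$ acts trivially. The continuous homomorphism $P\to G/G^+$ is
surjective, hence open, so some compact subset of $P$ maps onto the compact
group $G/G^+$. The latter thus has almost invariant vectors, and therefore a
nonzero fixed vector.
\end{proof}

By iii), $G$ has property (T). By Kazhdan's theorem \cite[1.7.1]{BHV}, so does
every lattice in $G$.

\subsection{Markov operators}

For a representation $\pi$ and a compactly supported probability measure $\mu$,
put $\pi(\mu)=\int\pi(g)\,d\mu(g)$. The next lemma is standard.

\begin{lemma}\label{markov}
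If a unitary representation $\pi$ of a group $P$ has no almost invariant
vectors, then $\|\pi(\mu)\|<1$ for some compactly supported probability measure
$\mu$ on $P$.
\end{lemma}

\begin{proof}
Choose a compact set $Q\ni e$ and $\epsilon>0$ such that
$\max_{h\in Q}\|\pi(h)\xi-\xi\|\ge\epsilon\|\xi\|$ for all $\xi$. Let $\Omega$
be a compact neighborhood of $e$ and $\mu$ the normalized left Haar measure on
$Q\Omega$. Suppose that $\xi_n$ are unit vectors for which
$\eta_n=\pi(\mu)\xi_n$ satisfies $\|\eta_n\|\to1$. Then
\[
\int\|\pi(g)\xi_n-\eta_n\|^2\,d\mu(g)=1-\|\eta_n\|^2\longrightarrow0.
\]
Let $\zeta_n$ be the mean of $\pi(g)\xi_n$ over $\Omega$. Then $\pi(h)\zeta_n$
is the mean over $h\Omega$, so $\pi(h)\zeta_n-\eta_n\to0$ uniformly in $h\in Q$.
This contradicts the choice of $Q$.
\end{proof}

Finally, for a standard probability space $D$, the spaces $L^q(D,\ell^q(\cH))$,
$1<q<\infty$, are reflexive and form a complex interpolation scale, so that the
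Riesz--Thorin inequality holds for them \cite{PX}.

\section{Proofs}

Let $G$ be a finite product of higher rank groups, with $a$ and $P$ as in
Proposition \ref{structure}. Let $\Lambda$ be $G$ or a lattice in $G$. In the
first two subsections we fix a unitary representation $\rho$ of $\Lambda$ on
$\cH$.

\subsection{Spectral gap on Schatten ideals}

Consider the closed $\Lambda$-stable subspace
\[
S=\{T\in\ell^p(\cH):\ \Tr(Tf)=0\text{ for every invariant $f$ of finite rank}\}.
\]
It contains no nonzero invariant operator $T$, as one sees by taking
$f=T^*1_{[\epsilon,\infty)}(TT^*)$ with $\epsilon$ small. If $F$ is bounded and
$\gamma\cdot F-F\in\ell^p(\cH)$, then $\gamma\cdot F-F\in S$, because
$\Tr((\gamma\cdot F)f)=\Tr(Ff)$ for invariant $f$ of finite rank. Let $W$ be the
closure of $S$ in operator norm.

Choose a Borel set $D$ with $G=\bigsqcup_{\gamma\in\Lambda}D\gamma$, taking
$D=\{e\}$ if $\Lambda=G$. Give $D\simeq G/\Lambda$ the invariant probability
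measure $m$. Let $Y$ be one of the spaces $S$, $W$ or $\ell^q(\cH)$. A
{\bf section} with values in $Y$ is a measurable map $v:G\to Y$, taken modulo
null sets, such that $v(x\gamma)=\gamma^{-1}\cdot v(x)$ for all
$\gamma\in\Lambda$. The group $G$ acts on sections by
$(\pi(g)v)(x)=v(g^{-1}x)$.

A section is determined by its restriction to $D$, and its pointwise norm is a
function on $G/\Lambda$. In this way $\pi$ becomes a strongly continuous
isometric representation on each of the Banach spaces
\[
V_q=L^q(D,\ell^q(\cH)),\qquad V=L^p(D,S)\subset V_p,\qquad B=L^p(D,W).
\]
By Fubini's theorem, a $G$-fixed section is almost everywhere constant, and its
value is then invariant. In particular $V$ has no nonzero $G$-fixed vector.

\begin{lemma}\label{gap}
\begin{itemize}
\item[i)] There is a compactly supported probability measure $\mu$ on $P$ such
that $\pi(\mu)$ has norm at most $\frac12$ on $V$.
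\item[ii)] There is a compactly supported probability measure $\nu$ on $\Lambda$
such that $T\mapsto\int\gamma\cdot T\,d\nu(\gamma)$ has norm at most $\frac12$
on $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E$ be the orthogonal projection of the Hilbert space $V_2$ onto its
$G$-fixed vectors. Applying Proposition \ref{structure}.iii) and Lemma
\ref{markov} to $\ker E$, we find a measure $\mu$ on $P$ such that $M=\pi(\mu)$
satisfies $\|M-E\|=c<1$ on $V_2$. For $n\ge1$, the operator $M^{n+1}-M^n$ has
norm at most $2c^n$ on $V_2$, and at most $2$ on every $V_q$. By interpolation,
its norm on $V_p$ is at most $2c^{\theta n}$ for some $\theta>0$ depending only
on $p$.

Hence $M^n$ converges in operator norm on $V_p$. The limit agrees with $E$ on
the dense subspace $V_p\cap V_2$, so its range consists of $G$-fixed vectors.
It also preserves $V$, and therefore vanishes on $V$. Replacing $\mu$ by a
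convolution power gives i).

Since $\Lambda$ has property (T), the same argument applies with both $G$ and
$P$ replaced by $\Lambda$. Then $D$ is a point and $V=S$, which gives ii).
\end{proof}

We now extend the resulting inequality to sections that need not be integrable.
For $r>0$ and any section $v$ with values in $S$, put
\[
|v|_r=\Big(\int_D\min\big(1,\|v(x)\|_p/r\big)^p\,dm(x)\Big)^{1/p}.
\]
This quantity is finite, subadditive and $G$-invariant, and it decreases to $0$
as $r\to\infty$. Let $Q\subset P$ be the support of the measure $\mu$ of Lemma
\ref{gap}.

\begin{lemma}\label{trunc}
For every section $v$ with values in $S$ and every $r>0$,
\[
|v|_r\ \le\ 4\sup_{h\in Q}|\pi(h)v-v|_r .
\]
\end{lemma}

\begin{proof}
The map $\tau(T)=T/\max(r,\|T\|_p)$ preserves $S$ and commutes with $\Lambda$.
Up to scaling it is the radial retraction onto a ball, which is $2$-Lipschitz
in any normed space. Thus
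\[
\|\tau(T)-\tau(T')\|_p\le2\min\big(1,\|T-T'\|_p/r\big).
\]
The section $w=\tau\circ v$ lies in $V$ and has norm $|v|_r$. Moreover
$\pi(h)w=\tau\circ\pi(h)v$. By Lemma \ref{gap}.i),
\[
\|w\|_V\le2\|w-\pi(\mu)w\|_V\le2\sup_{h\in Q}\|\pi(h)w-w\|_V
\le4\sup_{h\in Q}|\pi(h)v-v|_r .\qedhere
\]
\end{proof}

\subsection{Rigidity of almost invariant operators}

Let $F$ be as in Theorem \ref{rigid}. Define $s:G\to F+S$ by
$s(x\gamma)=\gamma^{-1}\cdot F$ for $x\in D$ and $\gamma\in\Lambda$, and put
\[
b(g)=\pi(g)s-s .
\]
Each $b(g)$ is a section with values in $S$, and $b(gh)=b(g)+\pi(g)b(h)$. We do
not claim that $b(g)$ lies in $V$. We use instead the following two properties:
\begin{equation}\label{bprop}
\|b(g)(x)\|\le2\|F\|,\qquad\text{and}\qquad
\|b(g)(\cdot)\|_p\to0\text{ in measure as }g\to e .
\end{equation}
The first is clear. For $\Lambda=G$, the second is the hypothesis on $F$. For a
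lattice, $b(g)$ vanishes on $D\cap gD$, and $m(D\setminus gD)\to0$ as $g\to e$
because $D$ has finite Haar measure.

\begin{lemma}\label{tight}
$\displaystyle\sup_{n\ge0}|b(a^n)|_r\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
By Proposition \ref{structure}.i), there is a compact set $Q'\subset G$
containing $a^{-n}Qa^n$ for all $n\ge0$. For $h\in Q$,
\[
\pi(h)b(a^n)-b(a^n)=\pi(a^n)\,b(a^{-n}ha^n)-b(h).
\]
Lemma \ref{trunc} therefore gives
\[
|b(a^n)|_r\le8\sup_{g\in Q'}|b(g)|_r\qquad\text{for all }n\ge0 .
\]
The functions $g\mapsto|b(g)|_r$ are continuous, by \eqref{bprop} and the
cocycle identity. They decrease pointwise to $0$ as $r\to\infty$. By Dini's
theorem, the convergence is uniform on $Q'$.
\end{proof}

\begin{lemma}\label{compact}
There is an invariant operator $F'$ with $F-F'\in W$.
\end{lemma}

\begin{proof}
By \eqref{bprop} and dominated convergence, $b$ is a continuous cocycle with
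values in $B$. So $\alpha(g)v=\pi(g)v+b(g)$ is a continuous affine isometric
action of $G$ on $B$. Let $C\subset B$ be the closed convex hull of
$\{b(a^n):n\ge0\}$. It is mapped into itself by $\alpha(a)$.

We claim that $C$ is weakly compact. The closed ball $K_r$ of radius $r$ in the
reflexive space $V$ is weakly compact in $V$, hence also in $B$. Split $b(a^n)$
into two sections according to whether $\|b(a^n)(x)\|_p\le r$ or not. The first
lies in $K_r$. The second is supported on a set of measure at most
$|b(a^n)|_r^p$. By \eqref{bprop}, its norm in $B$ is at most
\[
\epsilon_r=2\|F\|\sup_{n\ge0}|b(a^n)|_r ,
\]
and $\epsilon_r\to0$ by Lemma \ref{tight}. It follows that $C$ is contained in
the closed convex set $K_r+\epsilon_r\operatorname{Ball}(B)$. The weak$^*$
closure of $C$ in $B^{**}$ is then contained in
$K_r+\epsilon_r\operatorname{Ball}(B^{**})$ for every $r$, and hence in $B$.
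This proves the claim. (The last step is Grothendieck's compactness criterion.)

By the Markov--Kakutani theorem, $\alpha(a)$ fixes some $v\in C$. For $u$ as in
Proposition \ref{structure}.ii), Mautner's argument gives
\[
\|\alpha(u)v-v\|_B=\|\alpha(a^nua^{-n})v-v\|_B\longrightarrow0 ,
\]
so $v$ is fixed by $G^+$. Averaging over the compact group $G/G^+$, we may
assume that $v$ is fixed by $G$. This means that $s+v:G\to F+W$ is invariant
under left translations. It is therefore almost everywhere equal to a constant
$F'\in F+W$, and equivariance under $\Lambda$ shows that $F'$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Take $\nu$ from Lemma \ref{gap}.ii). For any bounded operator $T$, let
$MT=\int\gamma\cdot T\,d\nu(\gamma)$, as a weak integral. Since $MF-F\in S$, the
sums
\[
M^nF-F=\sum_{j<n}M^j(MF-F)
\]
converge in $\ell^p(\cH)$.

On the other hand, $M$ is a contraction for the operator norm, and $M^n\to0$
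pointwise on $S$. Hence $M^n\to0$ pointwise on $W$. With $F'$ from Lemma
\ref{compact}, we get
\[
M^nF=F'+M^n(F-F')\longrightarrow F'
\]
in operator norm. Comparing the two limits gives $F'-F\in\ell^p(\cH)$. The
remaining assertions follow from the formula $F'=\lim M^nF$, in which $M$ does
not depend on $F$.
\end{proof}

\subsection{From invariant operators to $K$-homology}

In this subsection a \emph{cycle} is a $p$-summable Fredholm representation of
$\Lambda$ or its ungraded analogue.

\begin{prop}\label{normal}
\begin{itemize}
\item[i)] Every cycle $(\cH,\rho,F)$ is smoothly operator homotopic to the
direct sum of a degenerate cycle and a finite dimensional cycle
$(\cH_0,\rho|_{\cH_0},0)$.
\item[ii)] The homomorphism \eqref{can} is bijective.
\end{itemize}
\end{prop}

\begin{proof}
i) By (H2), we may replace $F$ by its selfadjoint part, and then, by Theorem
\ref{rigid}, by a selfadjoint invariant operator. Put $\operatorname{sgn}0=0$.
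Since $|\operatorname{sgn}t-t|\le|t^2-1|$ for real $t$, we have
$\operatorname{sgn}F-F\in\ell^p(\cH)$. So we may replace $F$ by
$\operatorname{sgn}F$. The space $\cH_0=\ker F$ is $\Lambda$-stable, and it is
finite dimensional because $F^2-1$ is compact. On $\cH_0^\perp$ the cycle is now
degenerate.

ii) Surjectivity follows from i). For injectivity, let $\sigma$ be a finite
dimensional irreducible unitary representation of $\Lambda$. Given an even cycle
$(\cH,\rho,F)$, choose an odd invariant $F'$ with $F-F'\in\ell^p(\cH)$. Since
$(F')^2-1$ is compact, composition with $F'$ is a Fredholm operator
\[
\Hom_\Lambda(\sigma,\cH^+)\longrightarrow\Hom_\Lambda(\sigma,\cH^-).
\]
Another choice of $F'$ changes it by a compact operator, so its index depends
only on the cycle. This index is additive, is invariant under unitary
equivalence, and vanishes on degenerate cycles. It is constant along smooth
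operator homotopies, by (H1) and the norm continuity of $F\mapsto F'$. It thus
defines a homomorphism $\KK^{(p)}_\Lambda(\C,\C)\to\Z$. The composite with
\eqref{can} is the multiplicity of $\sigma$, and these multiplicities separate
the elements of $R(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmG}]
By Proposition \ref{normal}.ii), it remains to show that every finite
dimensional unitary representation $\sigma$ of $G$ is trivial on $G^+$. For $u$
as in Proposition \ref{structure}.ii), we have
$\|\sigma(u)-1\|=\|\sigma(a^nua^{-n})-1\|\to0$, so $\sigma(u)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmax}]
The even case is Proposition \ref{normal}.ii) together with \eqref{taut}. By
Proposition \ref{normal}.i), an odd module is equivalent to a finite dimensional
one with $F=0$. By (H2), this is homotopic to the degenerate module with $F=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmred}]
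Apply Proposition \ref{normal}.i) to a module over $C^*_{red}(\Gamma)$. The
homotopy does not change $\rho$, and both summands are again modules over
$C^*_{red}(\Gamma)$. It suffices to show that $\cH_0=0$.

Otherwise $\sigma=\rho|_{\cH_0}$ is a nonzero finite dimensional representation
that is weakly contained in the regular representation. By Fell's absorption
principle, $\sigma\otimes\bar\sigma$ is then weakly contained in the regular
representation too. It contains the trivial representation, so $\Gamma$ is
amenable. This is impossible, since $\Gamma$ is infinite and has property (T).
\end{proof}

\end{document}
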